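\documentclass{amsart}

\usepackage{amssymb, tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A short construction of maps with small fibers]{A short construction of maps with many small fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23}
\begin{abstract}
Alpert and Guth showed that for $n>q>1$, a continuous map from $S^n$ to $\R^q$ can have small fibers through most points of the sphere while all of its fibers have bounded volume. We give a simpler proof, in which the map is written down directly using one staircase function.
\end{abstract}
\maketitle

Let $f: S^n \to \R^q$ be continuous, where $n > q \geq 1$. By the waist inequality, some fiber of $f$ is at least as large as an equatorial $(n-q)$-sphere, when size is measured by volumes of neighborhoods; see \cite{gromov03} and \cite{memarian11} for proofs and \cite{guth14} for a survey. For $q=1$, isoperimetry also forces large fibers to cover a definite portion of the sphere. Alpert and Guth \cite{ag} found that this fails for every $q>1$. The purpose of this note is to give a simpler proof of their theorem. An appendix, which is not needed for that proof, shows that the small fibers can even be made finite.

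\begin{theorem}[Alpert--Guth]\label{main}
Let $n > q > 1$ be integers. There is a constant $C_{n,q}$ such that for each $\varepsilon>0$, some continuous map $f: S^n \to \R^q$ has the following two properties. Every fiber of $f$ has $(n-q)$-dimensional volume at most $C_{n,q}$, and the fibers of $(n-q)$-dimensional volume at most $\varepsilon$ cover $S^n$ except for a set of $n$-dimensional volume at most $\varepsilon$.
\end{theorem}

We write $I=[0,1]$ and $\|x\|_\infty=\max_i |x_i|$. By $\Vol_d$ we mean $d$-dimensional Hausdorff measure, which for polyhedra is the elementary volume.

The proof in \cite{ag} maps a cube to a tree by a recursive subdivision, cuts the fibers with a generic linear projection, and then maps a thickened tree to $\R^q$ with bounded multiplicity. We keep its idea of using slices of boundaries of small cubes as the typical fibers, but we need none of these three steps. Instead we use the map
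\[F(x)=\bigl(g(x),\ \|x-\gamma(g(x))\|_\infty\bigr)\]
from a cube to the plane. Here $g$ is a real function that increases in each variable, and $\gamma$ is a curve that nearly recovers most points $x$ from the number $g(x)$. Each fiber of $F$ is a level set of $g$ on the boundary of a cube. Monotonicity bounds its volume in terms of the size of that cube, and the cube is tiny whenever $\gamma(g(x))$ is close to $x$.

The ingredients are old. Sums of monotone functions that send the cubes of a grid with narrow gaps to disjoint intervals come from Kolmogorov's superposition theorem \cite{kolmogorov}. Bounding a monotone hypersurface by its coordinate projections is a classical argument, treated in full generality in \cite{empr}. When $g$ is a coordinate function and $\gamma$ is the corresponding axis, $F$ is, up to the choice of norm, an example with many small fibers used in \cite{llp}.

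\begin{lemma}\label{cube}
For all integers $m \geq 3$ and $N \geq 2$, there is a continuous map $F: I^m \to \R^2$ such that:
\begin{enumerate}
\item Every fiber of $F$ has $(m-2)$-dimensional volume at most $2^{m-1}m^2$.
\item Outside a set of volume at most $m/N$, every point of $I^m$ lies in a fiber of $(m-2)$-dimensional volume at most $2m^2/N$.
\end{enumerate}
\end{lemma}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.4]
\foreach \a in {0,3,6} {\foreach \b in {0,3,6} {\fill[black!15] (\a,\b) rectangle ++(2,2);}}
\draw (0,0) rectangle (9,9);
\draw[thick] (0,5.358)--(2,5.339)--(3,5)--(5,3)--(6,2.661)--(8,2.642)--(9,2.303);
\draw[dashed] (3.4,3.4) rectangle (4.6,4.6);
\fill (3.4,4.6) circle (.13);
\fill (4.6,3.4) circle (.13);
\end{tikzpicture}
\end{center}
\caption{The construction drawn for $m=2$ and $N=3$. The level set $g^{-1}(s)$ meets only one shaded square $Q_k$. The two dots, on a square centered at $\gamma(s)$, form a fiber of $F$.}
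\end{figure}

\begin{proof}
Let $\varphi:\R\to\R$ be the continuous staircase function that equals $j$ on the interval $J_j=[\frac jN,\frac{j+1}{N}-\frac1{N^2}]$ for each integer $j$, and is affine on each gap between these intervals. Define $g:\R^m\to\R$ by
\[g(x)=\sum_{i=1}^m \Bigl(N^{i-1}\varphi(x_i)+\frac{x_i}{2m}\Bigr).\]
This function is piecewise linear and strictly increasing in each variable.

Write each integer $0\leq k<N^m$ in base $N$ as $k=\sum_{i=1}^m j_iN^{i-1}$, and let $Q_k=J_{j_1}\times\cdots\times J_{j_m}$. These disjoint cubes in $I^m$ have total volume $(1-\frac1N)^m\geq 1-\frac mN$, and $g(Q_k)\subseteq[k,k+\frac12]$. The intervals $[k,k+\frac12]$ are disjoint, so by linear interpolation we obtain a continuous $\gamma:\R\to I^m$ that sends each $[k,k+\frac12]$ to the center of $Q_k$. For $x \in I^m$, put
\[F(x)=(g(x),r(x)),\qquad\text{where } r(x)=\|x-\gamma(g(x))\|_\infty.\]
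Then $r\leq1$ on $I^m$, and $r\leq\frac1{2N}$ on every $Q_k$. As $m-2\geq1$, both properties will follow from the estimate
\begin{equation}\label{estimate}
\Vol_{m-2}F^{-1}(s,\rho)\leq 2m^2(2\rho)^{m-2}\qquad(s\in\R,\ \rho\geq0).
\end{equation}

If $\rho=0$, the fiber contains no point other than $\gamma(s)$. If $\rho>0$, it lies in the intersection of $g^{-1}(s)$ with the boundary of the axis-parallel cube of center $\gamma(s)$ and side $2\rho$. Let $D$ be one of the $2m$ facets of this cube, identified with $[0,2\rho]^{m-1}$, and let $Z$ be the polyhedron $D\cap g^{-1}(s)$. Because $g$ is strictly increasing in each variable, each of the $m-1$ projections $\pi_i:D\to[0,2\rho]^{m-2}$ that forget a coordinate is injective on $Z$. In particular $\dim Z\leq m-2$. On an $(m-2)$-dimensional face of $Z$ with unit normal $\nu\in\R^{m-1}$, the projection $\pi_i$ multiplies volume by $|\nu_i|$, and $\sum_i|\nu_i|\geq1$. Summing over the faces and using injectivity gives
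\[\Vol_{m-2}Z\leq\sum_{i=1}^{m-1}\Vol_{m-2}\pi_i(Z)\leq(m-1)(2\rho)^{m-2}.\]
Adding up over the $2m$ facets proves \eqref{estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=n-q+2$, and take $F$ from the lemma. The map
\[F\times\mathrm{id}:I^n=I^m\times I^{q-2}\to\R^2\times\R^{q-2}=\R^q\]
also has properties (1) and (2), since each of its nonempty fibers is a fiber of $F$ times a point. Note that $m-2=n-q$.

Next we flatten the sphere by the continuous map $\sigma:S^n\to I^n$,
\[\sigma(x)=\Bigl(\frac12,\ldots,\frac12\Bigr)+\frac{(x_1,\ldots,x_n)}{2(1+|x_{n+1}|)}.\]
On each of the hemispheres $\pm x_{n+1}\geq0$, this is a rescaled stereographic projection onto the ball inscribed in $I^n$, and its inverse is $4$-Lipschitz. Thus $\Vol_d\sigma^{-1}(A)\leq2\cdot4^d\Vol_dA$ for all $d$ and all $A\subseteq I^n$.

Let $f=(F\times\mathrm{id})\circ\sigma$. By (1), every fiber of $f$ has volume at most $C_{n,q}=2^m4^{n-q}m^2$. By (2), outside a set of volume at most $2\cdot4^nm/N$, every point of $S^n$ lies in a fiber of volume at most $4^{n-q+1}m^2/N$. For large $N$, both of these numbers are less than $\varepsilon$.
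\end{proof}

\section*{Appendix: Maps with many finite fibers}

If $\gamma$ recovers $x$ exactly from $g(x)$, then the fiber of $F$ through $x$ is a single point. We can arrange this for most $x$ by replacing the cubes $Q_k$ with a Cantor set and interleaving digits, as Cantor did. The resulting map is no longer piecewise linear, so in place of the elementary projection argument we use the following part of the main theorem of \cite{empr}.

\begin{theorem}[Engel--Mitsis--Pelekis--Reiher]\label{antichain}
Let $d\geq2$, and suppose that $A\subseteq I^d$ contains no two points $x,y$ with $x_i<y_i$ for all $i$. Then $\Vol_{d-1}A\leq d$.
\end{theorem}

This leads to a stronger form of Theorem~\ref{main}, with the same constant $C_{n,q}$.

\begin{theorem}
Let $n>q>1$ and $\varepsilon>0$. There is a continuous map $f:S^n\to\R^q$ whose fibers all have $(n-q)$-dimensional volume at most $C_{n,q}$, and whose fibers with at most two points cover $S^n$ except for a set of volume at most $\varepsilon$.
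\end{theorem}

\begin{proof}
Let $m=n-q+2$ and $N \geq 2$. Choose a compact set $E\subset I$ that has measure at least $1-\frac1N$ and contains no dyadic rational. For $t\in E$ with binary digits $t_1,t_2,\ldots$, put $\varphi(t)=\sum_{l\geq1} t_l3^{-ml}$. This function is strictly increasing, and it is continuous because each digit is locally constant on $E$. Extend it to a continuous strictly increasing function on $\R$ that is affine on each component of $\R\setminus E$, and set
\[g(x)=\sum_{i=1}^m3^{i-1}\varphi(x_i).\]
For $x\in E^m$, the $l$th binary digit of $x_i$ appears as the ternary digit of $g(x)$ in place $ml-i+1$. Ternary expansions with digits $0$ and $1$ are unique, so $g$ is injective on the compact set $E^m$. By the Tietze extension theorem, the inverse of $g|_{E^m}$ extends to a continuous map $\gamma:\R\to I^m$.

Define $r$, $F$, and $f$ by the same formulas as before. Theorem~\ref{antichain}, rescaled and applied to the level sets of $g$ on each facet $D$, shows that \eqref{estimate} still holds. Hence all fibers of $f$ have volume at most $C_{n,q}$. On $E^m$ we have $r=0$, so the fiber of $F$ through any point of $E^m$ is that point alone. Since $\sigma$ is at most two-to-one, every point of $\sigma^{-1}(E^m\times I^{q-2})$ lies in a fiber of $f$ with at most two points. The rest of $S^n$ has volume at most $2\cdot4^nm/N$, which is less than $\varepsilon$ for large $N$.
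\end{proof}

\end{document}
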